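# Optimal Gaussian Bases for R–Matrix Calculations of Few–Quark Bound States

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smallest error with which $N$ Gaussians can reproduce the mass of a two–cluster quark state in the R–matrix method is determined up to a constant factor. It is $N^{1-k/2}\exp(-\pi\sqrt{2pN})$ with $p=2l+2k+1$, where $k=1$ for quarkonia and $k=3$ for baryons and tetraquarks with diquark form factors. A closed formula for the Gaussian ranges attains this order for ground and excited states, and no choice of real, complex or repeated exponents does better. The exact order is also obtained for the Cornell and Coulomb potentials without a channel radius. At high accuracy the customary geometric progression needs at least twice as many functions, and at least three times as many for the Cornell potential in the whole space.

## 1 Introduction

R–matrix theory divides configuration space at a channel radius and expands the wave function in a finite basis inside it. With the surface operator of Bloch [1] it became a general solver for the Schrödinger equation [2]. Shalchi and Hadizadeh [3] applied it to quarkonia, baryons, tetraquarks and pentaquarks in a two–body picture. They used 30 Gaussians with ranges in geometric progression and judged the accuracy by comparison with other calculations. The same progression underlies the Gaussian expansion method [4] and is still standard in hadron spectroscopy [5].

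What is known about its error comes mostly from quantum chemistry. For the hydrogen ground state Kutzelnigg [6] found an energy error of order $N^{9/8}\exp(-\pi\sqrt{3N})$. McKemmish and Gill [7] treated $p$ and $d$ waves, and further estimates are proved in Refs. [8, 9]. For free exponents, root–exponential convergence was found numerically by Klopper and Kutzelnigg [10] and studied analytically by Braess [11].

The closest result is due to Darrow [12]. He proved that the best uniform approximation of $|x|^{2\beta}$, for non–integer $\beta>0$, by $N$ real Gaussians has error $\exp(-\pi\sqrt{2\beta N}+o(\sqrt N))$. For exponential sums approximating $t^{-\beta}$ he determined the error up to a power of $N$. Two devices used below appear in his work: contour quadrature with a quadratic phase, and a test function with double zeros at the exponents combined with Jensen's inequality. Both have ancestors in rational approximation, namely tapered pole clustering [13, 14] and the Blaschke product bounds of Newman [15] and Andersson [16].

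In this paper we find the optimal error of the energy itself, including the power of $N$, so that the upper and lower bounds differ only by a constant. This precision comes from the estimates (14) and (21) and from a shift of the exponents adapted to the basis. We also prove that no geometric progression reaches the optimum, and that linear confinement widens the gap. All results are analytical.

## 2 R–matrix method with arbitrary Gaussian exponents

### 2.1 Variational form

We set $\hbar=1$ and fix a unit of length. Two clusters with reduced mass $\mu$ and orbital angular momentum $l$ have the energy form

$$q[R]=\int_0^\infty\Big[\frac{|R'|^2}{2\mu}+\Big(\frac{l(l+1)}{2\mu r^2}+V(r)\Big)|R|^2\Big]r^2dr .$$

We consider two settings.

* **(R)** The R–matrix setting of Ref. [3]. The function $rV(r)$ is real–analytic on the closed interval $[0,r_c]$, and $V=V(r_c)$ for $r>r_c$.
* **(W)** The whole space, with $V=-\kappa/r+ar+V_0$, where $\kappa,a\ge0$ are not both zero.

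Let $E_1<E_2<\dots$ be the discrete levels and $R_1,R_2,\dots$ the real normalized eigenfunctions. The masses are $m_A+m_B+E_n$.

A *Gaussian basis of size $N$* consists of the functions $r^le^{-\alpha_jr^2}$, $j=1,\dots,N$, with $\operatorname{Re}\alpha_j>0$. An exponent repeated $m$ times contributes $r^{l+2i}e^{-\alpha_jr^2}$ for $0\le i<m$. Complex–range and oscillator bases are therefore included.

In (W) the trial space $\mathcal V$ is the span of the basis. In (R) it consists of all finite–energy functions whose restriction to $[0,r_c]$ lies in that span. Variation in the external region then gives the decaying Bessel solution $R_{ext}$. Variation in the internal region gives the Schrödinger–Bloch equation of Ref. [3], with boundary parameter $r_cR'_{ext}(r_c)/R_{ext}(r_c)$. In both settings, therefore, the calculated levels are the min–max values $\tilde E_n$ of $q$ on $\mathcal V$. We write $\Delta E_n=\tilde E_n-E_n$ for the mass error.

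Below, $c$ and $C$ are positive constants that may depend on $V,\mu,l,n,r_c$, but not on $N$ or on the exponents. The size $N$ is large.

Add a constant to $V$ so that $q[R]\ge\|R\|^2$, and let $d_i$ be the distance from $R_i$ to $\mathcal V$ in the norm $q^{1/2}$. We use the standard inequalities [17]

$$c\,d_n^2\le\Delta E_n\le C\sum_{i\le n}d_i^2, \tag{1}$$

the second of which holds when the sum is small.

For the first, any $n$–dimensional subspace of $\mathcal V$ contains a unit vector $\psi=zR_n+\psi_\perp$ with $\psi_\perp$ orthogonal to $R_1,\dots,R_n$. The gap above $E_n$ gives $q[\psi]-E_n\ge c\,q[\psi_\perp]$, and $q[\psi_\perp]\ge\max(|z|^2d_n^2,1-|z|^2)\ge c\,d_n^2$.

For the second, let $\Pi$ be the $q$–orthogonal projection on $\mathcal V$, and let $u$ be a unit vector in the span of $R_1,\dots,R_n$. Then $q[\Pi u]\le E_n$. With $H$ the Hamiltonian, $\|\Pi u\|^2\ge1-2|q((1-\Pi)H^{-1}u,(1-\Pi)u)|\ge1-C\sum d_i^2$.

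We assume that the expansion $V=\sum_{m\ge-1}v_mr^m$ contains an odd power, and call the lowest one $r^{k-2}$. Write $R_n=r^lf(r)$ with $f=\sum f_mr^m$, $f_0\neq0$. By the Frobenius recursion, the first nonzero odd coefficient is

$$f_k=\frac{2\mu\,v_{k-2}\,f_0}{k(k+2l+1)} .$$

We define

$$p=2l+2k+1,\qquad \nu=\frac p4,\qquad \gamma=\frac l2+\frac54=\nu+1-\frac k2,\qquad X=2\pi\sqrt{\frac{2N}p}, \tag{2}$$

so that $\nu X^2=2\pi^2N$ and $2\nu X=\pi\sqrt{2pN}$.

In the variable $s=r^2$ the task is to approximate $F(s)=f(\sqrt s)$ by an exponential sum $g(s)$. Put

$$\|e\|_\beta^2=\int_0^\infty|e(s)|^2s^{2\beta-1}ds,\qquad \|e\|_*=\|e'\|_\gamma+\|e\|_{\gamma-1/4}.$$

For $R=r^le(r^2)$ we have $R'-lR/r=2r^{l+1}e'(r^2)$. Together with Hardy's inequality this gives

$$c\int_0^{S}|e'|^2s^{2\gamma-1}ds\le q[R]\le C\|e\|_*^2, \tag{3}$$

where $S=r_c^2$ in (R) and $S=\infty$ in (W). In (R) only the internal error needs an upper bound, because it can be continued outside with comparable norm.

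### 2.2 The wave function as a superposition of Gaussians

The jump of $F$ across the negative axis is $2iJ(y)$ at $s=-y$, where

$$J(y)=\frac{f(i\sqrt y)-f(-i\sqrt y)}{2i}=\pm f_k\,y^{k/2}\,(1+O(y)).$$

**Setting (R).** Choose a smooth cutoff $\chi\ge0$ that equals 1 near $y=0$ and is supported where $J$ is defined and keeps its sign. Set

$$w(t)=-\frac1\pi\int_0^\infty\chi(y)J(y)e^{-ty}dy. \tag{4}$$

The Laplace transform of $w$ is $-\pi^{-1}\int\chi J\,dy/(y+s)$. Near $s=0$ it is bounded and has the same jump as $F$. Hence

$$F(s)=\int_0^\infty w(t)e^{-ts}dt+F_0(s), \tag{5}$$

with $F_0$ analytic in a complex neighbourhood of $[0,S]$. The function $w$ has one sign for $t>0$, and

$$|w(t)|\le C(1+|t|)^{-1-k/2}\quad(\operatorname{Re}t\ge0),\qquad |w(t)|\ge c\,t^{-1-k/2}\quad(t\ge1). \tag{6}$$

The upper bound follows by splitting (4) at $y=1/|t|$ and integrating the outer part by parts repeatedly.

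**Setting (W).** Here (5) holds with $F_0=0$ and a density $w$ analytic for $\operatorname{Re}t>0$. As $t\to+\infty$, $t^{1+k/2}w(t)$ has a nonzero limit, and

$$|w(t)|\le C|t|^{-1-k/2}e^{C|t|^{-\omega}}\qquad(\operatorname{Re}t>0), \tag{7}$$

$$e^{-Ct^{-\omega}}\le|w(t)|\le e^{-ct^{-\omega}}\qquad(t>0\text{ small}). \tag{8}$$

The index is $\omega=1$ for $a=0$ and $\omega=3$ for $a>0$.

For $a=0$, $f$ is a polynomial times $e^{-\zeta r}$. The density of $e^{-\zeta\sqrt s}$ is $\zeta(4\pi t^3)^{-1/2}e^{-\zeta^2/4t}$, and differentiation in $\zeta$ proves these statements.

For $a>0$, $f$ is entire with $|f|\le Ce^{C|r|^{3/2}}$. The Liouville–Green theorem [18] for the recessive solution gives, uniformly as $s\to\infty$ in $|\arg s|\le\pi$,

$$F(s)=\text{const}\cdot s^{-l/2-5/8}\exp(-\zeta s^{3/4}+\zeta's^{1/4})\,(1+o(1)), \tag{9}$$

with $\zeta=\frac23\sqrt{2\mu a}$ and real $\zeta'$. Thus $F$ decays in a sector wider than the right half–plane, and $w$ is its Bromwich integral. Folding the contour onto the cut gives (4) with $\chi=1$, and Watson's lemma gives the limit at infinity. Rotating the ray to $\arg y=-\arg t$ and using $C|y|^{3/4}\le|ty|/2+C'|t|^{-3}$ proves (7).

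For (8), take the Bromwich line $s=s_0(1+iy)$ with $s_0=(3\zeta/4t)^4$, and put $\Lambda=\zeta s_0^{3/4}\propto t^{-3}$. The leading exponent is $\Lambda[\frac34(1+iy)-(1+iy)^{3/4}]$. It has a nondegenerate saddle at $y=0$, and its real part is at most $-\Lambda/4-c\Lambda\min(y^2,|y|^{3/4})$. The term $\zeta's^{1/4}$ varies only by $O(\Lambda^{-1/6})$ across the width of the saddle. Laplace's method gives $|w|=\exp(-\Lambda/4+O(\Lambda^{1/3}))$, which proves (8).

Two consequences will be needed. First, $w$ has finitely many positive zeros. Second, the upper bound in (8) persists, with a smaller $c$, in some sector $|\arg t|\le\varphi_0$. This follows from (7) and the two–constants theorem on the halves of the discs $|t-t_1|\le t_1/2$.

### 2.3 Construction of the basis

Write $t=Ae^{-x}$ and introduce the phase

$$u(x)=\frac{Nx^2}{X^2}+\frac Mt,\qquad M\ge0. \tag{10}$$

The exponents are $\alpha_j=Ae^{-x_j}$, where $x_j>0$ and $u(x_j)=j$. For an integer $N_1\le N$ define $x_\pm>0$ by $u(x_-)=\frac12$ and $u(x_+)=N_1+\frac12$, and put $t_0=Ae^{-x_+}$. Our choices will satisfy $A\to\infty$, $M/A\to0$, $x_+\le2X$, $t_0\ge c/X$ and

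$$|w(t)|\le C|t|^{-1-k/2}e^{\pi M/|t|}\qquad(\operatorname{Re}t>0,\ |t|\ge t_0). \tag{11}$$

Consider the rectangle $x_-\le\operatorname{Re}x\le x_+$, $|\operatorname{Im}x|\le\theta$, with $\theta=\pi/2-1/X$. In it

$$\operatorname{Im}u=\frac{\nu}{\pi^2}\operatorname{Re}x\operatorname{Im}x+\frac M{|t|}\sin\operatorname{Im}x ,$$

so $u$ takes integer values only at the $x_j$. Let $W(x)=t\,w(t)e^{-ts}$. The residue theorem for $W\cot\pi u$ gives

$$\sum_{j\le N_1}\frac{W(x_j)}{u'(x_j)}-\int_{x_-}^{x_+}W\,dx=\sum_\pm\int_{\mathcal C_\pm}W\mathcal K_\pm\,dx,\qquad \mathcal K_\pm=\frac1{e^{\mp2\pi iu}-1}. \tag{12}$$

Here $\mathcal C_\pm$ run from $x_-$ to $x_+$ along the upper and lower halves of the boundary.

On these paths $|\mathcal K_\pm|\le Ce^{-2\pi|\operatorname{Im}u|}$. Indeed, $x_-\to\pi/\sqrt\nu$, so $|\operatorname{Im}u|\ge c$ on the horizontal sides. On the vertical sides $\operatorname{Re}u$ differs from a half–integer by at most $C|\operatorname{Im}u|$.

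On the horizontal sides we also have $2\pi|\operatorname{Im}u|\ge\nu\operatorname{Re}x-C+\pi M/|t|$. By (11),

$$|t\,w(t)\,\mathcal K_\pm|\le CA^{-\nu}|t|^{\gamma-1}. \tag{13}$$

To retain the oscillation of $e^{-ts}$ on these sides we use, for $\beta\ge\frac12$,

$$\Big\|\int_0^\infty Y(\tau)\exp(-\tau e^{\pm i\theta}s)\frac{d\tau}\tau\Big\|_\beta\le CX^{\beta-1/2}\Big(\int_0^\infty|Y|^2\tau^{-2\beta}\frac{d\tau}\tau\Big)^{1/2}. \tag{14}$$

The function on the left has Mellin transform $\Gamma(z)e^{\mp i\theta z}\int Y\tau^{-z-1}d\tau$. On $z=\beta+i\xi$, Stirling's formula bounds the factor before the integral by $C(1+|\xi|)^{\beta-1/2}e^{-|\xi|/X}\le CX^{\beta-1/2}$. Plancherel's theorem then proves (14).

Apply (14) with $\beta=\gamma$ to the $s$–derivative, and with $\beta=\gamma-\frac14$ to the function itself. By (13), the horizontal sides contribute to $\|\cdot\|_*$ at most

$$CA^{-\nu}\big(X^{\gamma-1/2}x_+^{1/2}+X^{\gamma-3/4}t_0^{-3/4}\big)\le CX^\gamma A^{-\nu}.$$

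On the left side $|t|$ is comparable to $A$ and $\|e^{-ts}\|_*\le CX^\gamma A^{1-\gamma}$, which gives the same bound. The omitted real range $x<x_-$ contributes at most $CA^{-\nu}$. Therefore

$$\int_0^\infty we^{-ts}dt=\sum_{j\le N_1}c_je^{-\alpha_js}+e(s)+Z(s),\qquad \|e\|_*\le CX^\gamma A^{-\nu}. \tag{15}$$

The remainder $Z$ consists of the integral over $0<t<t_0$ and the contribution of the right side, which is an arc of the circle $|t|=t_0$.

**Setting (W).** Take $N_1=N$ and

$$t_0=(KX)^{-1/\omega},\qquad M=K'Xt_0,\qquad A=t_0\exp\Big(X\sqrt{(N+\tfrac12-K'X)/N}\Big), \tag{16}$$

where first $K$ and then $K'$ are fixed large constants. Then (7) implies (11), and $A$ is comparable to $X^{-1/\omega}e^X$.

On $(0,t_0)$ and on the part $|\arg t|\le\varphi_0$ of the arc, $|w|\le e^{-c|t|^{-\omega}}\le e^{-cKX}$. On the rest of the arc, $|w\mathcal K_\pm|\le X^C\exp(CKX-2\pi K'X\sin\varphi_0)$. Since $\|e^{-ts}\|_*$ is bounded by powers of $X$ and $1/|t|$, we can arrange $\|Z\|_*\le e^{-2\nu X}$. One choice of $K,K'$ serves $R_1,\dots,R_n$. Equations (1), (3) and (15) give

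$$\Delta E_n\le CX^{2\gamma+2\nu/\omega}e^{-2\nu X}. \tag{17}$$

**Setting (R).** Take $M=0$ and $A=\eta\sqrt N\,e^X$ with a small fixed $\eta>0$. The exponents are then

$$\boxed{\ \alpha_j=\eta\sqrt N\,\exp\Big[2\pi\sqrt{2/p}\,\big(\sqrt N-\sqrt j\big)\Big],\qquad j=1,\dots,N.\ } \tag{18}$$

Choose $N_1$ so that $\sqrt N/2\le t_0\le\sqrt N$. The remaining $D=N-N_1\ge(N/X)\ln(1/2\eta)$ exponents lie in $(0,\sqrt N]$. We use them for $Z+F_0$. This function is analytic and bounded by $e^{C\sqrt N}$ on a fixed neighbourhood of $[0,S]$, with $C$ independent of $\eta$.

Fix a small $\delta>0$, put $d=\lceil\delta D\rceil$, and take $\eta$ so small that $\sqrt N\le d$. By Bernstein's theorem, a function analytic and bounded by 1 on that neighbourhood is within $Ce^{-cd}$ of a polynomial of degree $d$ on a smaller one. By Cauchy's estimates the coefficients of this polynomial are at most $C^{d+1}$. In

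$$s^m=\frac{(-1)^mm!}{2\pi i}\oint_{|t|=d}e^{-ts}\,t^{-m-1}dt,\qquad m\le d,$$

replace $e^{-ts}$ by its Lagrange interpolant in $t$ at the $D$ remaining exponents. The result is a combination of the corresponding $e^{-\alpha_js}$.

Hermite's remainder formula on the circle of radius $D$ bounds the interpolation error, and its $s$–derivative, by $CDe^{DS}(5\delta)^D$. Since $m!\le d^m$, a sufficiently small $\delta$ makes the total error for the polynomial less than $e^{-D}$.

Thus $Z+F_0$ is approximated in $C^1[0,S]$ within $e^{C\sqrt N-cD}$, with $c,C$ independent of $\eta$. For small $\eta$ this is below $e^{-2\nu X}$. With (15) we obtain, for a constant now depending on $\eta$,

$$\Delta E_n\le CX^{2\gamma-2\nu}e^{-2\nu X}. \tag{19}$$

### 2.4 Lower bound for every basis

**An inequality on the half–line.** Let $U(s)=\int_0^\infty v(t)e^{-ts}dt/t$, where $v$ is real, has finitely many sign changes, and satisfies $\int|v|t^{-\gamma-1}dt<\infty$. Let $G$ be an exponential sum with exponents $\lambda_j=e^{y_j+i\psi_j}$, $|\psi_j|<\pi/2$, counted with multiplicity. For integers $m$ define

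$$B(z)=\prod_j\frac{z-\lambda_j}{z+\bar\lambda_j},\qquad P_m=-\int_m^{m+1}\ln|B(e^x)|^2dx,\qquad a_m=\int_m^{m+1}\ln\big(|v(e^x)|e^{-\gamma x}\big)dx .$$

We claim that

$$\|U-G\|_\gamma^2\ge c\sum_m(1+P_m)^{2\gamma-1}e^{2a_m-2P_m}, \tag{20}$$

where $c$ depends only on $\gamma$ and the number of sign changes.

Let $B_0$ be the real Blaschke product with simple zeros at the sign changes, signed so that $vB_0\ge0$. Fix an integer $b\ge2\gamma+1$. For finitely many $c_m\ge0$, let $\phi$ be the function with Laplace transform

$$\Phi(z)=B_0(z)\,B(z)\,\overline{B(\bar z)}\,\sum_mc_me^{-\gamma m}\frac{(ze^{-m})^b}{(1+ze^{-m})^{2b}} .$$

Since $\Phi$ vanishes at the $\lambda_j$ with the required multiplicities, $\int G\phi\,ds=0$. Since $v\Phi\ge0$ on the positive axis, Jensen's inequality on each cell $m\le\ln t\le m+1$ gives

$$\int_0^\infty(U-G)\phi\,ds=\int_0^\infty v\,\Phi\,\frac{dt}t\ge c\sum_mc_me^{a_m-P_m}.$$

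By Plancherel's theorem on vertical lines, the dual norm of $\phi$ is an area integral:

$$\int_0^\infty|\phi|^2s^{1-2\gamma}ds=C\iint_{\operatorname{Re}z>0}(\operatorname{Re}z)^{2\gamma-2}|\Phi(z)|^2\,d^2z .$$

Each factor of $B$ has squared modulus $1-4\operatorname{Re}z\operatorname{Re}\lambda_j/|z+\bar\lambda_j|^2$. For $z=e^{x+i\varphi}$ it follows that

$$|B(z)|^2\le e^{-\varrho(x)\cos\varphi},\qquad \varrho(x)=\sum_j\cos\psi_j\,\operatorname{sech}^2\frac{x-y_j}2 .$$

The angular integral of $(\cos\varphi)^{2\gamma-2}e^{-\varrho\cos\varphi}$ is at most $C(1+\varrho)^{1-2\gamma}$. The sum in $\Phi$ has modulus at most $e^{-\gamma x}\sum c_me^{-(b-\gamma)|x-m|}$, and $\varrho(m)\le e^{|x-m|}\varrho(x)$. Hence

$$\int_0^\infty|\phi|^2s^{1-2\gamma}ds\le C\int\Big(\sum_m\frac{c_me^{-|x-m|}}{(1+\varrho(m))^{\gamma-1/2}}\Big)^2dx\le C\sum_m\frac{c_m^2}{(1+\varrho(m))^{2\gamma-1}}. \tag{21}$$

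The $j$th factor contributes to $-\ln|B(e^x)|^2$ the amount

$$2\operatorname{artanh}\frac{\cos\psi_j}{\cosh(x-y_j)}\le\cos\psi_j\;T(x-y_j),\qquad T(y)=2\ln\coth\frac{|y|}2,\qquad\int_{\mathbb R}T=\pi^2, \tag{22}$$

by convexity of artanh. The integral of $T(x-y_j)$ over the cell is at most $C\operatorname{sech}^2((m-y_j)/2)$, so $P_m\le C\varrho(m)$. The Cauchy–Schwarz inequality, with $c_m=(1+P_m)^{2\gamma-1}e^{a_m-P_m}$ on any finite set of cells, now proves (20).

**Summation over the cells.** Suppose that for some $m_0$ and all $j\ge0$

$$a_{m_0+j}\ge-\nu(m_0+j)-\beta_j,\qquad \beta_j=C+CXe^{-j},\qquad\sum_{m\ge m_0}P_m\le\pi^2N+\Delta X, \tag{23}$$

where $|\Delta|\le C\ln X$. Then

$$\|U-G\|_\gamma^2\ge cX^{2\gamma}\exp(-2\nu m_0-2\Delta-2\nu X). \tag{24}$$

To see this, put $L=\lceil X\rceil$ and $Q_j=P_{m_0+j}+\beta_j-\nu(L-j)$ for $0\le j<L$. By (20) it suffices to show

$$\sum_{j<L}(1+P_{m_0+j})^{2\gamma-1}e^{-2Q_j}\ge cX^{2\gamma}e^{-2\Delta}.$$

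This is immediate if some $e^{-2Q_j}$ exceeds $X^{2\gamma}e^{-2\Delta}$. Otherwise every $Q_j\ge-C\ln X$, so $P_{m_0+j}\ge\nu(L-j)/2$ for all but $O(\ln X)$ indices. Stirling's formula then gives $\sum_j\ln(1+P_{m_0+j})\ge L\ln L-CL$. Since $\pi^2N=\nu X^2/2$, we also have $\sum_jQ_j\le(\Delta+C)L$. The inequality between arithmetic and geometric means completes the proof.

**Setting (W).** Take $U=F'$, $G=g'$ and $v=-t^2w$. Section 2.2 gives $a_m\ge-\nu m-C-Ce^{-\omega m}$ for all $m$. Thus (23) holds with $m_0=\lceil-\omega^{-1}\ln X\rceil$ and, by (22), with $\Delta=0$. By (1), (3) and (24), every basis satisfies

$$\Delta E_n\ge cX^{2\gamma+2\nu/\omega}e^{-2\nu X}. \tag{25}$$

**Setting (R).** Here $g$ is unconstrained beyond $S$, so we first reduce the problem to the half–line. Let $\varepsilon^2=\int_0^S|F'-g'|^2s^{2\gamma-1}ds$. We may assume $\varepsilon\le1$. Choose a polynomial $\mathcal P$ of degree less than $D_0=\lceil CX\rceil$ with $|F_0'-\mathcal P|\le e^{-2\nu X}$ on $[0,S]$. For $\sigma>0$ put

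$$U=-e^{-\sigma s}\int_0^\infty t\,w\,e^{-ts}dt,\qquad G=e^{-\sigma s}(g'-\mathcal P),\qquad\Theta=\sum_j\frac\sigma{\operatorname{Re}\lambda_j}.$$

The exponents $\lambda_j$ of $G$ are the $\alpha_j+\sigma$, together with $D_0$ copies of $\sigma$. We claim that

$$\|U-G\|_\gamma\le\varepsilon+Ce^{-2\nu X}\qquad\text{if }\ \sigma\ge6\nu X/S\ \text{ and }\ \Theta\le\sigma S/16. \tag{26}$$

The bound is clear on $[0,S]$, and the tail of $U$ is $O(e^{-\sigma S})$. For the tail of $G$, let $G_1(s)=G(s+S/2)$. Its Laplace transform is $\prod_j(z-\bar\lambda_j)/(z+\lambda_j)$ times a function in the Hardy space $H^2$ of the left half–plane. The product has modulus 1 on $\operatorname{Re}z=0$ and at most $e^{2\Theta}$ on $\operatorname{Re}z=-\sigma/2$. By Plancherel's theorem,

$$\int_0^\infty|G_1|^2e^{\sigma s}ds\le e^{\sigma S/4}\int_0^\infty|G_1|^2ds .$$

The range $s>S/2$ thus carries at most a fraction $e^{-\sigma S/4}$ of $\int|G_1|^2$. The range $s<S/2$ carries at most $Ce^{-\sigma S}$, because $\varepsilon\le1$. The left side is therefore at most $Ce^{-3\sigma S/4}$, which proves (26).

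The ratio $\Theta/\sigma$ decreases continuously with $\sigma$. Take the smallest $\sigma$ allowed in (26). Then $\sigma\le CN$, and either $\sigma=6\nu X/S$ or $\Theta=\sigma S/16$. In both cases

$$\frac\Theta{2X}\ge\nu\ln\frac\sigma X-C. \tag{27}$$

The density of $U$ is $v(t)=-t(t-\sigma)w(t-\sigma)$ for $t>\sigma$, and zero otherwise. By (6), $a_m\ge-\nu m-C$ for $m\ge m_0=\lceil\ln2\sigma\rceil$.

Each exponent contributes at most $\pi^2-\sigma/(2\operatorname{Re}\lambda_j)$ to $\sum_{m\ge m_0}P_m$. For $|\psi_j|\ge\pi/4$ this follows from (22). For $|\psi_j|<\pi/4$ the omitted range $t<\sigma$ carries at least

$$\int_0^\sigma\frac{4\operatorname{Re}\lambda_j}{(t+|\lambda_j|)^2}\,dt\ge\frac\sigma{2\operatorname{Re}\lambda_j}.$$

The sum is thus at most $\pi^2(N+D_0)-\Theta/2$. By (27), condition (23) holds with $\Delta=C-\nu\ln(\sigma/X)$. The dependence on $\sigma$ cancels in (24), and (26) shows that every basis satisfies

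$$\Delta E_n\ge cX^{2\gamma-2\nu}e^{-2\nu X}. \tag{28}$$

### 2.5 Geometric progressions

Let $\alpha_j=\alpha_1e^{(j-1)h}$ with arbitrary $\alpha_1,h>0$. We use (26) with $\sigma=N^2$. In (W) we first restrict the problem to any fixed interval $[0,S]$ and use the decomposition for (R). A single term of (20) gives $\|U-G\|_\gamma\ge ce^{-\nu m-P_m}$ for $m\ge\ln2\sigma$.

First take $m_1=\lceil6\ln N\rceil$. The $D_0$ added exponents and those with $\alpha_j\le N^4$ contribute $O(1)$ to $P_{m_1}$. For the others $|\ln\lambda_j-\ln\alpha_j|\le N^{-2}$, so replacing $\lambda_j$ by $\alpha_j$ changes the total by $O(1)$. The cell integral of $T(x-y)$ is a bounded unimodal function of $y$ with integral $\pi^2$. Summing it over a lattice of spacing $h$ gives $P_{m_1}\le\pi^2/h+C$.

Next, the numbers $\ln(\alpha_j+\sigma)$ lie in an interval of length at most $Nh$. One of the cells $m_1$ and $\lceil Nh+9\ln N\rceil$ is therefore at distance at least $\ln N$ from every $\ln\lambda_j$, and there $P_m\le C$.

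The larger of $e^{-\pi^2/h}$ and $e^{-\nu Nh}$ is at least $e^{-\pi\sqrt{\nu N}}$, so the remainder in (26) is negligible. We obtain

$$\Delta E_n\ge N^{-C}\max\big(e^{-2\pi^2/h},e^{-2\nu Nh}\big)\ge N^{-C}e^{-\pi\sqrt{pN}}. \tag{29}$$

In (W) with $a>0$ the confining tail imposes a stronger limit. Let $\hat F(\xi)=\int_0^\infty F(s)s^{z-1}ds$ with $z=\gamma-1+i\xi$. Then

$$|\hat F(\xi)|=\exp\big(-\tfrac{2\pi}3|\xi|+O(|\xi|^{1/3})\big). \tag{30}$$

To prove this for $\xi>0$, substitute $y=\zeta s^{3/4}$ and put $\Xi=4\xi/3$. By (9) the leading exponent is $i\Xi\ln y-y$, with a saddle at $y=i\Xi$. Integrate along the segment from 0 to $\Xi(i-1)/2$, and then along $y=i\Xi(1+\tau e^{-i\pi/4})$ for $\tau\ge-1/\sqrt2$. This path stays in $|\arg s|\le\pi$.

On the second part the $\tau$–derivative of the exponent is $-\Xi\tau/(1+\tau e^{-i\pi/4})$, whose real part has the sign of $-\tau$. Laplace's method applies as in Sect. 2.2 and gives modulus $\exp(-\pi\Xi/2+O(\Xi^{1/3}))$. The first segment contributes only $\exp(-(3\pi/4-1/2)\Xi+o(\Xi))$. This proves (30), since $|\hat F|$ is even.

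We now use the periodicity argument familiar from shift–invariant spaces [19]. For $g=\sum c_je^{-\alpha_js}$, the function $|\hat g/\Gamma(z)|=|\sum c_j\alpha_j^{-z}|$ has period $\Omega=2\pi/h$ in $\xi$. In contrast, (30) gives $|\hat F/\Gamma(z)|=\exp(-\pi|\xi|/6+o(|\xi|))$.

Fix a small $\delta>0$ and let $0\le\xi-(\frac12+\delta)\Omega\le1$. For $\Omega\ge\Omega_0(\delta)$, the values of $|\hat F/\Gamma|$ at $\xi$ and $\xi-\Omega$ differ by at least $e^{-\pi\Omega/12}$. At both points $|\Gamma|\ge e^{-(\pi/4+2\delta)\Omega}$. So $|\hat F-\hat g|\ge\frac12e^{-(\pi/3+2\delta)\Omega}$ at one of them, and Plancherel's theorem gives

$$\|F'-g'\|_\gamma\ge c\,e^{-(\pi/3+2\delta)\Omega}. \tag{31}$$

A progression with $\Omega<\Omega_0$ is contained in a finer one with $\Omega_0\le\Omega\le2\Omega_0$, so its error is bounded below by a constant. Use (29) for $h\le\pi\sqrt{2/(3\nu N)}$ and (31) for larger $h$. Since $\delta$ is arbitrary, uniformly in $\alpha_1$ and $h$,

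$$\Delta E_n\ge\exp\big(-(1+o(1))\,\pi\sqrt{2pN/3}\big). \tag{32}$$

## 3 Results and Discussion

Fix a partial wave and a discrete level. Let $\Delta E_n^{opt}(N)$ be the infimum of the mass error over all Gaussian bases of size $N$, including those with complex and repeated exponents. The symbol $\asymp$ means that the ratio of the two sides lies between two positive constants for all large $N$. As before, $r^{k-2}$ is the lowest odd power in $V$ and $p=2l+2k+1$.

Equations (19) and (28) prove the main result.

**Theorem 1.** *In the R–matrix setting (R),*

$$\Delta E_n^{opt}(N)\asymp N^{1-k/2}\,e^{-\pi\sqrt{2pN}} .$$

*For every sufficiently small fixed $\eta$, the real exponents (18) attain this order for the first $n$ levels simultaneously.*

Equations (17) and (25) give its counterpart without a channel radius.

**Theorem 2.** *In the whole–space setting (W),*

$$\Delta E_n^{opt}(N)\asymp N^{1-k/2+p/3}\,e^{-\pi\sqrt{2pN}}\quad(a>0),\qquad \Delta E_n^{opt}(N)\asymp N^{l+2}\,e^{-\pi\sqrt{(4l+6)N}}\quad(a=0).$$

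*The real exponents defined by (10) and (16) attain these orders.*

Equations (29) and (32) limit the customary basis.

**Theorem 3.** *In both settings, every real geometric progression of $N$ exponents has $\Delta E_n\ge N^{-C}e^{-\pi\sqrt{pN}}$, however its first term and ratio are chosen. In (W) with $a>0$ it has $\Delta E_n\ge\exp(-(1+o(1))\pi\sqrt{2pN/3})$.*

As the target error $\epsilon$ tends to zero, the optimal basis needs $N\sim\ln^2(1/\epsilon)/(2p\pi^2)$ functions. A geometric progression needs at least $2-o(1)$ times as many, and at least $3-o(1)$ times as many for a confining potential in (W).

We now apply these results to the interaction of Ref. [3],

$$V(r)=-\frac43\alpha_s\frac{\mathcal F_A(r)\mathcal F_B(r)}r+ar+V_0 .$$

Here $\mathcal F=1$ for a quark and $\mathcal F=1-e^{-\xi_1r-\xi_2r^2}$ for a diquark. The function $rV$ is entire, so only $k$ has to be identified. Table 1 collects the outcome.

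**Table 1.** Mass error of the R–matrix method with $N$ Gaussians. The last column is a lower bound, up to a power of $N$.

| System | Wave | $p$ | Basis (18), optimal order | Any geometric progression |
|---|---|---|---|---|
| Quarkonia, Cornell pentaquarks | $s$ | 3 | $N^{1/2}e^{-\pi\sqrt{6N}}$ | $e^{-\pi\sqrt{3N}}$ |
| | $p$ | 5 | $N^{1/2}e^{-\pi\sqrt{10N}}$ | $e^{-\pi\sqrt{5N}}$ |
| | $d$ | 7 | $N^{1/2}e^{-\pi\sqrt{14N}}$ | $e^{-\pi\sqrt{7N}}$ |
| Baryons, tetraquarks | $s$ | 7 | $N^{-1/2}e^{-\pi\sqrt{14N}}$ | $e^{-\pi\sqrt{7N}}$ |
| | $p$ | 9 | $N^{-1/2}e^{-\pi\sqrt{18N}}$ | $e^{-\pi\sqrt{9N}}$ |
| | $d$ | 11 | $N^{-1/2}e^{-\pi\sqrt{22N}}$ | $e^{-\pi\sqrt{11N}}$ |

### 3.1 Heavy quarkonia

The Coulomb term gives $k=1$ and $p=2l+3$. In the basis (18), the ratio of neighbouring ranges $(2\alpha_j)^{-1/2}$ is $\exp[\pi\sqrt{2/p}\,(\sqrt{j+1}-\sqrt j)]$. It does not depend on the quark mass, the coupling or $N$. For 30 $s$–wave functions it falls from 2.89 at the narrow end to 1.27 at the wide end, whereas Ref. [3] uses 1.3 throughout.

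In the whole space the optimal $s$–wave error is of order $N^{3/2}e^{-\pi\sqrt{6N}}$, while geometric progressions cannot improve on $e^{-(1+o(1))\pi\sqrt{2N}}$. The Coulombic limit $a=0$ is the hydrogen problem. There the optimal order is $N^2e^{-\pi\sqrt{6N}}$, compared with $N^{9/8}e^{-\pi\sqrt{3N}}$ in Ref. [6].

### 3.2 Heavy baryons

One form factor removes the Coulomb singularity. The coefficient of $r$ is $v_1=a+\frac43\alpha_s(\xi_1^2/2-\xi_2)$. All five light diquarks tabulated in Ref. [3] have $\xi_1^2/2>\xi_2$, so $v_1>0$. Hence $k=3$ and $p=2l+7$.

### 3.3 Heavy tetraquarks

With two equal form factors, $v_{-1}=0$ and $v_1=a-\frac43\alpha_s\xi_1^2$. The heavy diquarks of Ref. [3] have $\xi_1\ge2.12$ GeV. For $a=0.18$ GeV$^2$ and any $\alpha_s>0.04$ we get $v_1<0$, so again $k=3$ and $p=2l+7$.

### 3.4 Pentaquarks

For the Cornell potential with a Gaussian spin–spin term, $rV$ is entire and $k=1$, so Theorem 1 applies as for quarkonia. The unregularized $r^{-3}$ terms and the discontinuous one–pion exchange model of Ref. [3] lie outside our assumptions.

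In conclusion, the best accuracy of a Gaussian R–matrix calculation has been determined up to a constant, and the basis (18) attains it without optimization of the individual exponents. The statements are asymptotic, assume exact arithmetic, and do not give numerical values for the constants or for the threshold on $\eta$. They concern the basis error in a given potential, which in (R) is the potential frozen beyond $r_c$. Bases that contain odd powers of $r$ after the factor $r^l$, such as Lagrange meshes [2], are not subject to the lower bounds. Gaussians are preferred in three– and four–body calculations because their matrix elements remain analytic, and the corresponding optimal rate for those systems is left open.
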